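# The Limits of Krichever–Novikov Algebras with Arbitrary Markings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Lie algebras to which a Krichever–Novikov vector field algebra can degenerate. The genus and the number of markings are arbitrary, and the degeneration is not assumed to come from geometry. The only requirement is that the limit has no element $x\neq0$ with $(\operatorname{ad}x)^2=0$. The limits are algebras of vector fields on curves, cut out by local conditions. For every genus we give a finite criterion, necessary and sufficient, for a set of conditions to occur. For tori we derive the complete list.

## 1. Introduction

A Krichever–Novikov algebra [8] consists of the meromorphic vector fields on a compact Riemann surface whose poles lie in a fixed finite set of markings. The sphere with two markings gives the Witt algebra. When the surface and the markings vary, the structure constants may tend to those of a different algebra. It is natural to ask which algebras arise in this way.

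Schlichenmaier [12, Theorem 1], starting from calculations of Deck and Ruffing, answered this for the Weierstraß family of cubics with two or three markings at specified torsion points. He found four kinds of limits: the Witt algebra, the three point algebra of the sphere, and a proper subalgebra of each. For higher genus he expected subalgebras of direct sums of vector field algebras.

Fialowski and Schlichenmaier [4,5] used these families to show that the Witt algebra is not globally rigid. Vector fields on families of nodal curves of any genus appear in the work of Tsuchiya, Ueno and Yamada [17] and of Wagemann [18]. Recently Buzaglo and Ingalls [2] proved that every infinite-dimensional subalgebra of a Krichever–Novikov algebra has finite codimension in another one. None of these works determines which algebras are limits. That is the subject of this paper.

Section 2 fixes the notions and outlines the results. In Section 3 a family of curves is reconstructed from the degenerating algebra. Section 4 describes the conditions imposed at its singular points, in any genus. Section 5 lists these conditions for tori and ends with the main result, Theorem 1.

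## 2. The notion of a limit and an outline of the results

Put $R=\mathbb C[[s]]$ and $K=\mathbb C((s))$. Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over $K$. Let $A$ be a set of $N\ge1$ points of $C(K)$. Denote by $\mathcal A$ the algebra of regular functions on $C\setminus A$, and by $\mathcal L=\operatorname{Der}_K\mathcal A$ the Krichever–Novikov algebra.

**Definition.** A *form* of $\mathcal L$ is a Lie $R$-subalgebra $\Lambda$ with $K\Lambda=\mathcal L$. The complex Lie algebra $\Lambda_0=\Lambda/s\Lambda$ is called a *limit of type* $(g,N)$. It is *nondegenerate* if $\Lambda_0\ne0$ and $(\operatorname{ad}x)^2\neq0$ for all $x\ne0$ in $\Lambda_0$.

Any basis of $\mathcal L$ whose structure constants are regular at $s=0$ spans a form, and the limit is obtained by putting $s=0$. For finite-dimensional Lie algebras nondegeneracy amounts to semisimplicity. Section 6 shows why such a condition is needed.

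Let $\overline Y$ be a smooth projective complex curve, possibly disconnected, and let $Y\subset \overline Y$ be a dense affine open subset. We shall see that a nondegenerate limit consists of the vector fields on such a curve $Y$ which satisfy linear conditions at finitely many clusters of points. A cluster has a number $r$ of points and a genus $\gamma$, and it imposes exactly $3(\gamma+r-1)$ conditions.

For tori only $\gamma=0$ and $\gamma=1$ occur, and there are five kinds of nontrivial conditions. The first belongs to the node. It is the only one which appears in [12, Theorem 1]. The second belongs to the cusp and its analogues with several branches. The other three belong to non-Gorenstein singularities and are governed by configurations of points on rational or elliptic normal curves. In these cases the singular curve does not in general determine the limit algebra.

## 3. From forms of the algebra to families of curves

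A *model* is a flat projective $R$-scheme $X$ whose generic fibre is a curve $C$ as above and whose special fibre $X_0$ is reduced. Then $X$ is normal and $X_0$ is connected.

The sheaf $\mathcal T$ of $R$-derivations of $\mathcal O_X$ is reflexive. Hence $\mathcal T_0=\mathcal T/s\mathcal T$ is torsion free on $X_0$. At the smooth points of $X_0$ it is the tangent sheaf. We write $\overline A$ for the closure of $A$ in $X$.

**Proposition 1.** *Let $X$ be a model such that $\overline A$ meets every component of $X_0$. Then $\Lambda=\Gamma(X\setminus\overline A,\mathcal T)$ is a form. Its limit is $\Gamma(X_0\setminus\overline A,\mathcal T_0)$ and is nondegenerate.*

*Proof.* Resolve the singularities of $X$ lying on $\overline A$. The preimage of $\overline A$ consists of sections and exceptional curves. Order these curves, beginning with the sections, so that each exceptional curve meets an earlier curve. Give them rapidly decreasing positive multiplicities. The resulting divisor has positive degree on every component of the special fibre, so it is ample. Its complement $X\setminus\overline A$ is therefore affine. This gives the formula for the limit.

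If $x$ is nonzero on some component, then $(\operatorname{ad}x)^2y=0$ is a second order differential equation for $y$ there. The restriction of the limit to that component has infinite dimension, so $(\operatorname{ad}x)^2\neq0$. ∎

For the converse we need some identities. For vector fields $x,y$ and a function $f$ on a smooth curve,
$$x(f)\,y=y(f)\,x,\qquad [x,fy]=x(f)\,y+f[x,y].\tag{3-1}$$
Let $W(x,y,z)$ be the Wronskian of the coefficients of three vector fields in a local coordinate. It is a function independent of the coordinate, and
$$\sum_{\sigma\in S_3}\operatorname{sgn}\sigma\ \operatorname{ad}x_{\sigma1}\operatorname{ad}x_{\sigma2}\operatorname{ad}x_{\sigma3}=-2\,W(x_1,x_2,x_3).\tag{3-2}$$
Indeed, the left side is alternating and contains three derivatives in total, so it is a multiple of $W$. The constant is found from $\partial,t\partial,t^2\partial$. The idea of recovering functions from such operators is due to Razmyslov, see [10]. Expansion of the determinants gives
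$$W(hx,hy,hz)=h^3W(x,y,z),\qquad [[x,y],[u,v]]=W(x,y,v)u-W(x,y,u)v.\tag{3-3}$$
Replacing $h$ by $1+\epsilon h$ shows that on a smooth affine curve the Wronskians span an ideal. They have no common zero, so they span all regular functions.

**Proposition 2.** *Every form with nondegenerate limit comes from a model as in Proposition 1.*

*Proof.* Put $B=\{f\in\mathcal A\mid f\Lambda\subset\Lambda\}$. By (3-1), $\Lambda$ acts on $B$ by derivations. By (3-2), $B$ contains the Wronskians of elements of $\Lambda$, so $KB=\mathcal A$. The ring $B_0=B/sB$ acts faithfully on $\Lambda_0$.

(1) *The ring $B_0$ is reduced.* Let $f\in B_0$ with $f^2=0$, and let $x\in\Lambda_0$. Denote the action of $x$ on $B_0$ by a prime. Differentiating $f^2=0$ gives
$$ff'=0,\qquad ff''=-f'^2,\qquad f'^3=0,\qquad f'^2f''=0.$$
By (3-1) we have $\operatorname{ad}(fx)=f\operatorname{ad}x-f'$, whence
$$(\operatorname{ad}fx)^2=2f'^2.\tag{3-4}$$
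The element $h=f'^2$ satisfies $h^2=h'^2=0$. So (3-4) for $h$, together with nondegeneracy, gives $x(f)^2x=0$ for all $x$. Polarizing and using (3-1), we get $3x(f)^2y=0$ for all $x,y$. Now (3-4) gives $fx=0$ for all $x$. Hence $f=0$.

(2) *The minimal primes give valuations.* Let $\mathfrak p\subset B$ be a prime minimal over $s$. By (1) the maximal ideal of $B_{\mathfrak p}$ is $sB_{\mathfrak p}$. The set $\mathcal A\cap\bigcap_ns^nB_{\mathfrak p}$ is a proper ideal of $\mathcal A$ stable under $\mathcal L$, hence zero. Thus $B_{\mathfrak p}$ is a discrete valuation ring of $K(C)$ with uniformizer $s$. The module $\Lambda_{\mathfrak p}=B_{\mathfrak p}\Lambda$ is nonzero and consists of derivations preserving $B_{\mathfrak p}$. It is therefore free of rank one.

Let $\mathcal P$ be the set of those $\mathfrak p$ for which $y(f)\notin\mathfrak p$ for some $y\in\Lambda$ and $f\in B$. The residue of such an $f$ is nonconstant, hence transcendental over $\mathbb C$.

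(3) *We have*
$$\Lambda=\{v\in\mathcal L\mid v(B_{\mathfrak p})\subset B_{\mathfrak p}\text{ for all }\mathfrak p\in\mathcal P\}.\tag{3-5}$$
Let $x\in\Lambda$ with $x(B)\subset sB$. If $\mathfrak p\in\mathcal P$, then $x=\frac{x(f)}{y(f)}\,y\in s\Lambda_{\mathfrak p}$. If $\mathfrak p$ is minimal over $s$ but not in $\mathcal P$, then $[\Lambda_{\mathfrak p},\Lambda_{\mathfrak p}]\subset s\Lambda_{\mathfrak p}$, because the rank is one. In both cases (3-2) gives $W(x,\Lambda,\Lambda)\subset\mathfrak p$. By (1) these Wronskians vanish in $B_0$.

By (3-3) the kernel $\mathfrak k$ of $\Lambda_0\to\operatorname{Der}B_0$ therefore satisfies $[[\mathfrak k,\mathfrak k],[\mathfrak k,\mathfrak k]]=0$. A nondegenerate algebra has no nonzero abelian ideal, so $\mathfrak k=0$.

Now let $v$ lie in the right side of (3-5), and let $s^nv\in\Lambda$ with $n\ge1$. Then $s^nv$ maps $B$ into every prime minimal over $s$, hence into $sB$. So $s^{n-1}v\in\Lambda$. This proves (3-5). Since $\Lambda_0\neq0$, the set $\mathcal P$ is not empty.

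(4) *The set $\mathcal P$ is finite.* Suppose it is infinite, and regard its elements as valuations. Take a regular, flat, projective $R$-scheme with generic fibre $C$. Almost all $\nu\in\mathcal P$ have a closed point as centre. Since $\nu(s)=1$, this is a smooth point of the special fibre.

Assume first that there are infinitely many distinct centres. Then infinitely many of them lie on one component $Z$ and off $\overline A$. If some $f\in B$ had a pole along $Z$, it would be a unit times a negative power of $s$ at almost all of these centres. This contradicts $\nu(f)\ge0$. So every $f\in B$ is regular at these centres and has constant residue for the corresponding valuations. This contradicts the definition of $\mathcal P$.

Hence some point $q_0$ is the centre of infinitely many $\nu\in\mathcal P$. Blow it up and repeat the argument. We obtain infinitely near points $q_0,q_1,\dots$, all smooth on the special fibre, and valuations $\nu_d\in\mathcal P$ centred at $q_d$. If $s,z$ are parameters at $q_0$, there are parameters $s,z_d$ at $q_d$ with
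$$z=b_1s+\dots+b_ds^d+s^dz_d,\qquad b_i\in\mathbb C.$$
Put $b=\sum b_is^i$, and let $Q\in C(K)$ be the point $z=b$. Then $\nu_d(z-b)\ge d$, and $\nu_d(y(z))\ge d$ for all $y\in\Lambda$.

Every nonzero rational function has the form $(z-b)^eh_1/h_2$, with $h_i$ regular at $q_0$ and $h_i(Q)\neq0$. Since $h_i\equiv h_i(Q)$ modulo $z-b$, the value $\nu_d(h_i)$ is constant for large $d$. If $Q\in A$, take $f\in B$ with a pole at $Q$. Then $\nu_d(f)\to-\infty$, which is absurd. If $Q\notin A$, take $y\in\Lambda$ not vanishing at $Q$. Then $\nu_d(y(z))$ is bounded, which is again absurd.

(5) *The model.* Let $\mathfrak p\in\mathcal P$ and let $f$ be as in (2). Then $B_{\mathfrak p}$ is the local ring of a component of the special fibre in the normalization of $\mathbb P^1_R$ in the extension $K(C)/K(f)$. As $\mathcal P$ is finite, one normal projective $R$-curve carries all these components. Over a henselian base any proper subset of the components can be contracted, with normal projective result [1, §6.7].

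Contract the components not in $\mathcal P$. The remaining ones have multiplicity one, so we obtain a model $X$. By (3-5), $\Lambda=\Gamma(X\setminus\overline A,\mathcal T)$. The elements of $B$ are regular off $\overline A$, and on each component one of them is nonconstant. So each component meets $\overline A$. ∎

## 4. From families of curves to local conditions

Let $p$ be a closed point of the special fibre of a model. Let $O$ be the complete local ring of $X_0$ at $p$, and let $\widetilde O=\bigoplus_{i=1}^r\mathbb C[[t_i]]$ be its normalization. Put $\delta=\dim\widetilde O/O$. The *genus* of $p$ is $\gamma=\delta-r+1$. We write
$$t=(t_1,\dots,t_r),\qquad \partial_i=d/dt_i,\qquad H=\bigoplus_i\mathbb C[[t_i]]\partial_i,$$
and denote by $v_{i,n}$ the coefficient of $t_i^n\partial_i$ in $v$.

The completed stalk $M$ of $\mathcal T_0$ at $p$ is an $O$-submodule of $\bigoplus_i\mathbb C((t_i))\partial_i$. A subspace which arises in this way, for some model and some coordinates $t_i$, is called a *local algebra of genus* $\gamma$. It depends only on the completion of $X$ at $p$.

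We use a standard fact of deformation theory (see [7, §29] and [15]).

> Let $X_0$ be a reduced projective curve. Prescribe formal deformations over $R$ of the complete local rings at its singular points. Then some flat projective deformation of $X_0$ over $R$ induces them.

If $X_0$ is connected and the prescribed deformations are taken from models, the result is again a model. We call this *transplanting*.

In particular, join $r$ projective lines with coordinates $t_i$ at their origins so that the singularity $O$ results. This curve has arithmetic genus $\gamma$. By transplanting, it is the special fibre of a model with local algebra $M$. We call this a *star model* of $M$, and we choose sections $p_i$ through the points $t_i=\infty$.

**Proposition 3.** *Let $M$ be a local algebra and $\omega$ the dualizing module of $O$. Then $M\omega\subset O$, and $M=\omega^{-1}$ if $O$ is Gorenstein. Moreover*
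$$t^{5\delta}H\subset M\subset H,\qquad\dim H/M=3\delta.$$

*Proof.* The sheaves $\mathcal T$ and $\mathcal Hom(\omega_{X/R},\mathcal O_X)$ are reflexive and agree outside a finite set, so they are equal. This gives the first two claims. Since $\omega\supset\widetilde O\,dt$, we also get $M\subset H$.

On a star model $\chi(\mathcal T_0)=3-3\gamma$ by flatness. The tangent sheaf of the normalization of $X_0$ has Euler characteristic $3r$. The difference is $3\delta$.

It follows that $M$ has an element of order at most $3\delta$ on each branch. Since $t^{2\delta}\widetilde O\subset O$, we get $t^{5\delta}H\subset M$. ∎

The resulting inequality $\dim H/\operatorname{Hom}(\omega,O)\le3\delta$ is Buchweitz's necessary condition for smoothability, see [16, §2].

We now characterize the local algebras in terms of smooth curves alone. The construction is a truncated Krichever map; compare [11] for algebras of functions. If $\delta=0$, then $M=H$. So fix $\gamma$ and $r$ with $\delta\ge1$, and put
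$$c=5\delta,\qquad m=12rc^2.$$

A *triple* consists of a smooth projective connected curve of genus $\gamma$, distinct points $p_1,\dots,p_r$ on it, and formal coordinates $1/t_i$ at the $p_i$. Consider the vector fields which are regular off the $p_i$ and have degree at most $m$ in each $t_i$. They form the space $H^0(T((m-2)\sum p_i))$, of dimension $r(m+1)-3\delta$. The coefficients $v_{i,n}$ with $|n|\le m$ embed it into $\mathbb C^{r(2m+1)}$.

Let $\mathcal K(\gamma,r)$ be the closure, in the Grassmannian, of the set of all these subspaces. Only finite jets of the coordinates matter, so this set is constructible. For $M\subset H$ let $M_m$ be the space of polynomial elements of $M$ of degree at most $m$.

**Proposition 4.** *A subspace $M\subset H$ is a local algebra of genus $\gamma$ if and only if*
$$t^cH\subset M\quad\text{and}\quad M_m\in\mathcal K(\gamma,r).\tag{4-1}$$

*Proof.* Let $M$ be a local algebra. On a star model lift $1/t_i$ to a local equation of $p_i$. The space of sections of $\mathcal T_0((m-2)\sum p_i)$ is $M_m$. By Proposition 3 its dimension equals the Euler characteristic. So $H^1$ vanishes and all sections lift to $X$. Thus $M_m$ is the specialization of the subspace given by the generic fibre, and (4-1) holds.

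Conversely, assume (4-1). After a finite extension of $K$, which we again call $K$, there is a triple $(C,p_i,t_i)$ over $K$ whose subspace specializes to $M_m$. So each $v\in M_m$ has a lift $\tilde v$ on $C$ whose coefficients for $|n|\le m$ lie in $R$ and reduce to those of $v$. Since $t^cH\subset M$, Nakayama's lemma allows us to require $\tilde v_{i,n}=v_{i,n}$ for $n\ge c$.

Put $d=3c$, and choose $\lambda_i\in\mathbb C^*$ with distinct $d$-th powers. Let $u_0,u_1,u_2,u_3$ be such lifts of the tuples $(t_i^c\partial_i)$, $(t_i^{c+1}\partial_i)$, $(t_i^{c+2}\partial_i)$, $(\lambda_it_i^{c+3}\partial_i)$. The functions
$$x=\tfrac12W(u_0,u_1,u_2),\qquad y=\tfrac16W(u_0,u_1,u_3)$$
are regular off the $p_i$. Their leading terms are $t_i^d$ and $\lambda_it_i^{d+1}$. In particular $[K(C):K(x)]=dr$.

Let $f$ be a function regular off the $p_i$. Say that $f$ *approximates* $f_0\in\bigoplus\mathbb C[t_i]$ if $f$ has degree at most $4c$ in each $t_i$, and its coefficients in degrees $\ge4c-m$ lie in $R$ and reduce to those of $f_0$. Then $y$ approximates $(\lambda_it_i^{d+1})$. If $v\in M$ is a polynomial of degree less than $c$, then $\tilde v(x)$ approximates $v(t^d)$.

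These statements remain true if $t_i$ is replaced by the root $x^{1/d}=t_i+\cdots$. In these coordinates the trace of a function $f$ regular off the $p_i$ is
$$\operatorname{Tr}_{K(C)/K(x)}f=d\sum_i\sum_{n\ge0}f_{i,dn}\,x^n.$$
Since $m=4c\cdot dr$, we obtain the following.

> $(*)$ The trace of a product of at most $dr$ approximating functions lies in $R[x]$. It reduces to the trace, from $\bigoplus\mathbb C[t_i]$ to $\mathbb C[x]$ with $x=t^d$, of the product of the approximated polynomials.

By Newton's formulas every approximating function is integral over $R[x]$. Moreover, the characteristic polynomial of $y$ reduces to $\prod_i(T^d-\lambda_i^dx^{d+1})$, which is separable for $x\ne0$.

Let $X$ be the normalization of $\mathbb P^1_R$, with coordinate $x$, in $K(C)$. It follows that $X_0$ is reduced, has ring of rational functions $\bigoplus\mathbb C(t_i)$, and is smooth over $x\ne0,\infty$.

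The leading terms of the $dr$ conjugates of $y$ at $x=\infty$ have distinct complex coefficients. So the discriminant of $y$ has its leading coefficient in $\mathbb C^*$. Hence, near the section $x=\infty$, the covering is branched only along that section. By Abhyankar's lemma $X_0$ is smooth over $x=\infty$ as well.

As $X_0$ is connected, the $r$ points $t_i=0$ are joined in one point, necessarily of genus $\gamma$. Let $M'$ be its local algebra.

Let $v\in M$ be a polynomial of degree less than $c$. Apply $(*)$ to $\tilde v(x)y^j$ for $0\le j<dr$. Since the trace form is nondegenerate, $\tilde v(x)$ restricts to $v(t^d)$ on $X_0$. The map $x$ is étale at the generic points of $X_0$. So $\tilde v$ is a section of $\mathcal T$ over $x\neq\infty$, and it restricts to $v$. Together with $t^cH\subset M'$ this gives $M\subset M'$. Both spaces have codimension $3\delta$, so they are equal. ∎

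Local algebras exist for all $\gamma$ and $r$. To see this, take any triple, replace each $t_i$ by $\epsilon t_i$, and let $\epsilon\to0$. This rescaling is familiar from Pinkham's work [9]. The limit space is spanned by the top degree parts of the vector fields. These are polynomial, since no nonzero holomorphic vector field has a triple zero. They include $t_i^n\partial_i$ for $c\le n\le m$, by Riemann–Roch. So Proposition 4 applies.

Unequal rescalings give a larger class. Let $n=(n_1,\dots,n_r)$ with all $n_i\ge2$. From now on put
$$k_i=n_i-2,\qquad k=\sum k_i,\qquad H(n)=\bigoplus t_i^{n_i}\mathbb C[[t_i]]\partial_i.$$
For a subspace $V\subset\mathbb C^r$ define
$$M(n,V)=\{v\in H(n)\mid(v_{1,n_1},\dots,v_{r,n_r})\in V\}.\tag{4-2}$$
Consider the triples for which $H^0(T(\sum k_ip_i))$ has dimension $k+3-3\gamma$ and is mapped injectively to $\mathbb C^r$ by the coefficients $v_{i,n_i}$. Let $\mathcal C_\gamma(n)$ be the closure of the set of images in the Grassmannian of $\mathbb C^r$. It may be empty.

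**Proposition 5.** *$M(n,V)$ is a local algebra of genus $\gamma$ if and only if $V\in\mathcal C_\gamma(n)$.*

*Proof.* Suppose it is a local algebra. Its codimension is $3\delta$, so $\dim V=k+3-3\gamma$. On a star model the space of sections of $\mathcal T_0(\sum k_ip_i)$ is identified with $V$, and its dimension is the Euler characteristic. So these sections lift, and $V\in\mathcal C_\gamma(n)$.

For the converse we may assume that $V$ comes from a triple, because $\mathcal K(\gamma,r)$ is closed. Replace $t_i$ by $\epsilon^{1/(n_i-1)}t_i$ and let $\epsilon\to0$. After multiplication by $\epsilon$, an element $v$ of $H^0(T(\sum k_ip_i))$ tends to $(v_{i,n_i}t_i^{n_i}\partial_i)$.

Since $H^1(T(\sum k_ip_i))=0$, for $n_i<l\le m$ there is a vector field of degree $l$ at $p_i$ and of degree at most $n_j$ at the other $p_j$. A suitable multiple tends to $t_i^l\partial_i$. So the limit space contains $M(n,V)_m$, and the dimensions agree. As $n_i\le 3\delta$, condition (4-1) holds. ∎

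## 5. The limit algebras for tori with arbitrary markings

A connected reduced curve $Z$ spanning $\mathbb P^k$ has degree at least $k$. If the degree equals $k$, then $Z$ is called a *quasi-Veronese curve*. Such a curve has arithmetic genus zero, and its singularities are unions of coordinate axes. A configuration of points spanning $\mathbb P^k$ is a limit of configurations on rational normal curves if and only if it lies on a quasi-Veronese curve [3, §2 and Proposition 2.7].

Here is the list of local conditions. Each is understood up to the choice of the coordinates $t_i$.

**(a)** $\gamma=0$, $r=2$. The space $\{v\in tH\mid v_{1,1}+v_{2,1}=0\}$.

**(b)** $\gamma=1$, $r\ge1$. The space $\{v\in t^2H\mid v_{1,2}=\dots=v_{r,2},\ \sum_iv_{i,3}=0\}$.

**(c)** $\gamma=0$, $r\ge3$. The spaces $M(n,V)$ with $\dim V=k+3$, such that the $r$ coordinate functions on $V$ are nonzero and define points on a quasi-Veronese curve in $\mathbb P^{k+2}$.

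**(d)** $\gamma=1$. The spaces $M(n,V)$ with $V\in\mathcal C_1(n)$. Concretely, take distinct points $p_i$ on a torus such that no nonzero elliptic function has divisor $\ge-\sum(k_i-1)p_i$. Record the coefficients of $(z-p_i)^{-k_i}$ of the elliptic functions with divisor $\ge-\sum k_ip_i$, each multiplied by a fixed nonzero constant. Then $V$ is one of the resulting $k$-dimensional spaces, or a limit of such spaces. Here $k\geq 1$.

**(e)** $\gamma=1$. Split the branches into nonempty sets $I$ and $J$, and choose the following data.

- Integers $n_i\ge3$ for $i\in I$, and $n_j\ge2$ for $j\in J$.
- Numbers $\alpha_i\in\mathbb C^*$ for $i\in I$, with $\sum_{i\in I,\ n_i=3}\alpha_i=0$.
- Nonzero linear forms $\ell_0$ and $\ell_j$ $(j\in J)$ on $\mathbb C^{k+1}$, whose classes span $\mathbb P^k$ and lie on a quasi-Veronese curve $Z$.
- A linear form $\ell'$ in the Zariski tangent space, at $\ell_0$, of the cone over $Z$.

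The space consists of all $v\in H(n)$ for which there is a $\xi\in\mathbb C^{k+1}$ with
$$v_{i,n_i}=\alpha_i\ell_0(\xi)\ \ (i\in I),\qquad v_{j,n_j}=\ell_j(\xi)\ \ (j\in J),\qquad\sum_{i\in I}\frac{v_{i,n_i+1}}{\alpha_i}=\ell'(\xi).\tag{5-1}$$

**Proposition 6.** *Every local algebra $M\neq H$ of genus at most one is in this list.*

*Proof.* Let $n_i$ be the least order of the elements of $M$ on the $i$-th branch. Choose $e\in M$ attaining all these orders. Let $V\subset \mathbb C^r$ be the space of leading coefficients of $M$, and let $\mathfrak m$ be the maximal ideal of $O$. Then
$$\mathfrak me\subset M\subset\widetilde Oe=H(n).$$
The module $\omega$ contains the forms $dt_i/t_i-dt_j/t_j$. We use $M\omega\subset O$ throughout.

Let $\gamma=0$, so that $\mathfrak m=t\widetilde O$. For $r=2$ the point is a node, and $M=\omega^{-1}$ is (a). For $r\ge3$ the product of $v\in M$ with $dt_i/t_i-dt_j/t_j$ vanishes on a third branch, so it lies in $\mathfrak m$. Hence all $n_i\ge2$ and $M=M(n,V)$. By Proposition 5 this is (c).

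Let $\gamma=1$. Then $\mathfrak m$ has codimension one in $t\widetilde O$. It contains $t^2\widetilde O$, since otherwise it would map onto $t\widetilde O/t^2\widetilde O$ and so be all of $t\widetilde O$. After scaling the coordinates there is a nonempty set $I$ of branches with
$$\mathfrak m=\Big\{f\in t\widetilde O\ \Big|\ \sum_{i\in I}f_i'(0)=0\Big\}.$$
So $\omega$ contains $\eta=\sum_{i\in I}dt_i/t_i^2$. Let $J$ be the complement of $I$.

If $J$ is empty, then $O$ is the elliptic $r$-fold point [14]. It is Gorenstein with $\omega=O\eta$, and we get (b).

Now let $J\neq\emptyset$. Then $M\eta\subset\mathfrak m$. This gives $n_i\ge3$ for $i\in I$, and $\sum_{i\in I}v_{i,3}=0$ on $M$. The forms $dt_i/t_i-dt_j/t_j$ then give $n_j\ge2$ for $j\in J$. If $M\supset tH(n)$, we get (d) by Proposition 5.

Otherwise $M\cap tH(n)=\mathfrak me$. For $fe\in M$ we then have $f\mathfrak m\subset\mathfrak m$, so $f_i(0)$ is independent of $i\in I$. Put $\alpha_i=e_{i,n_i}$. Then $M$ has the form (5-1), with linear forms on $V=M/\mathfrak me$. Since $M$ has codimension $3r$, we have $\dim V=k+1$. The forms $\ell_0,\ell_j$ are nonzero and span $V^*$, and the $\alpha_i$ satisfy the required equation. It remains to find $Z$.

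Assume $1\in I$. Take a star model $X$, with lines $Y_i$ meeting at $p$. The sections of $\mathcal T_0(p_1+\sum k_ip_i)$ correspond to the $\xi\in V$. They are given by
$$\alpha_1\big(\ell_0(\xi)+\ell'(\xi)t_1\big)t_1^{n_1}\partial_1,\qquad \alpha_i\ell_0(\xi)t_i^{n_i}\partial_i\ \ (i\in I,\ i\neq 1),\qquad\ell_j(\xi)t_j^{n_j}\partial_j\ \ (j\in J).$$
The dimension $k+1$ is the Euler characteristic, so these sections lift. They define a rational map $X\dashrightarrow\mathbb P^k$. On the generic fibre it is given by a complete linear system of degree $k+1\ge2$, which has no base points.

Let $X'$ be the normalized graph of this map. The fibre $F$ of $X'$ over $p$ is connected. Its image $Z\subset\mathbb P^k$ contains $[\ell_0]$ and the $[\ell_j]$. Hence $\deg Z\ge k$.

The pullback of $\mathcal O(1)$ has total degree $k+1$ on the special fibre of $X'$. The part outside $F$ contributes at least one:

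- If $\ell_0,\ell'$ are independent, then $Y_1$ maps isomorphically onto the line $L$ joining their classes.
- If they are dependent, there is an isolated base point on $Y_1\setminus\{p\}$. Above it lies a curve which is not contracted.

So $\deg Z=k$, and $Z$ is quasi-Veronese. Moreover, the noncontracted components of $F$ have multiplicity one and map birationally onto distinct components of $Z$. If $\ell_0,\ell'$ are dependent, the proof is complete.

If they are independent, let $X'\to X''\to\mathbb P^k_R$ be the Stein factorization. Then $X''$ is a model of genus one. Its special fibre is $Z''\cup L''$, where $Z''$ and $L''$ are the images of $F$ and $Y_1$.

Clearly $L''\cong L$. The map $Z''\to Z$ is finite and birational, $Z''$ is connected, and $Z$ has arithmetic genus zero. So $Z''\cong Z$. The fibres of $X'\to X''$ are connected, so $L''$ meets $Z''$ only at $t_1=0$. Since the union has arithmetic genus one, the intersection has length two. Thus $L$ lies in the tangent space of $Z$ at $[\ell_0]$. ∎

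**Proposition 7.** *Every space in the list is a local algebra of the indicated genus.*

*Proof.* The node and the elliptic $r$-fold points are smoothable [14], which gives (a) and (b). Cases (c) and (d) follow from Proposition 5 and the result quoted from [3].

A space $M$ of type (e) has codimension $3r$, contains $t^{5r}H$, and depends continuously on its data. By Proposition 4 it suffices to prove $M_m\in\mathcal K(1,r)$ for a Zariski dense set of data. We do this on a fixed torus $\mathbb C/\Gamma$, letting the points depend on a parameter $\epsilon\to0^+$.

Write $I=\{1,\dots,h\}$ with $k_1\le\dots\le k_h$. Put $\kappa_i=k_1+\dots+k_i$ and $\kappa=\kappa_h$.

(1) *The linear forms.* We may assume that $Z$ is smooth. Indeed, at $[\ell_0]$ the curve $Z$ is a union of coordinate axes. It has the smoothing $w\mapsto(\lambda_as/(w-w_a))_a$, with distinct $w_a$ and arbitrary $\lambda_a\ne0$. Along the section $w=\infty$ the tangent direction is $(\lambda_a)$, which is a general direction in the tangent space. Transplanting extends this to a smoothing of $Z$. The embedding extends too, because $H^1(\mathcal O_Z(1))=0$. The points $[\ell_j]$ lift after a base change.

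So identify $\mathbb C^{k+1}$ with the polynomials $P(y)$ of degree at most $k$. Let $\ell_0(P)$ be the coefficient of $y^k$, and let $\ell_j(P)=\beta_jP(y_j)$ with $\beta_j\ne0$. Put
$$\varphi(y)=\frac{P(y)}{y^\kappa\prod_{j\in J}(y-y_j)^{k_j}}=\varphi_0+\varphi_1y^{-1}+\cdots.$$
Then $\ell_0=\varphi_0$, and $\ell'$ is a combination of $\varphi_0$ and $\varphi_1$. The substitution $y\mapsto ay+\tau$, followed by a rescaling of $P$, replaces $\varphi_1$ by $(\varphi_1+\kappa\tau\varphi_0)/a$. For general data we may therefore assume that $\ell'=-\varphi_1$, and that the $y_j$ are distinct and nonzero.

(2) *The points $p_i$ for $i\in I$.* Put $b=1$ if $k_1\ge2$, and $b=2$ if $k_1=1$. In the second case the equation for the $\alpha_i$ forces $h\ge2$ and $k_2=1$. Define
$$\mu_1=0,\qquad\kappa_i(\mu_i-\mu_{i-1})=(k_i-k_{i-1})(1-\mu_{i-1}).$$
Then $0=\mu_b\le\dots\le\mu_h<1$, and induction gives
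$$\kappa_i\mu_i-\sum_{l<i}k_l\mu_l=k_i-k_1.\tag{5-2}$$

For $b<i\le h$ put $p_i=\epsilon^{\mu_i}z_i$, with small, distinct, nonzero $z_i$. If $b=1$, determine $p_1$ by requiring $\sum_Ik_ip_i$ to be a fixed primitive period. If $b=2$, fix $p_2$ with $2p_2\notin\Gamma$, and determine $p_1$ by $\sum_Ik_ip_i=0$. The points $p_i$ with $i\le b$ stay away from $0$ and from each other on the torus.

By Abel's theorem there is an elliptic function $f$ with divisor $\kappa[0]-\sum_Ik_i[p_i]$. Normalize it by
$$f(z)=G(z)\,z^\kappa\prod_{b<i\le h}(z-p_i)^{-k_i},\qquad G(0)=1.$$
The product formula in terms of the $\sigma$ function shows that $G$ depends continuously on the points $p_i$, $i>b$, near $0$, also when they collide.

Let $A_i$ be the coefficient of $(z-p_i)^{-k_i}$ in $f$. By (5-2) the limit
$$\alpha_i=\lim_{\epsilon\to0}\epsilon^{k_1-k_i}A_i$$
exists and is nonzero. Put
$$t_i=\frac{\epsilon}{z-p_i}\quad(i\in I),\qquad e=-\epsilon^{k_1+1}f\,\frac d{dz}.$$
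The distances between $0,p_1,\dots,p_h$ are large compared with $\epsilon$. Hence $e\to\alpha_it_i^{n_i}\partial_i$ uniformly on the circle $|t_i|=1$. If $b=2$, the residue theorem for $f\,dz$ gives $\sum_{k_i=1}\alpha_i=0$.

In the region $1\gg|z_{b+1}|\gg\dots\gg|z_h|$ we have, for $i>b$,
$$\alpha_i/\alpha_1\sim\text{const}\cdot z_i^{\kappa_i}\prod_{b<l<i}z_l^{-k_l},$$
with nonzero constants. The matrix of exponents is triangular and invertible, so these ratios are algebraically independent. A common factor of the $\alpha_i$ can be absorbed in $\ell_0$ and $\ell'$. We thus reach a Zariski dense set of the admissible $\alpha$.

(3) *The points $p_j$ for $j\in J$.* Put $p_j=\epsilon y_j$. Let $\zeta_l$ be the multiple of the $(l-1)$-st derivative of the Weierstraß $\zeta$ function which has principal part $z^{-l}$. If $\varphi=\varphi_0+\sum a_{q,l}(y-q)^{-l}$ is the partial fraction expansion, put
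$$F_\varphi=\varphi_0+\sum a_{q,l}\,\epsilon^l\zeta_l(z-\epsilon q)-\epsilon\varphi_1\zeta_1(z-p_1).$$
This function is elliptic, since $\varphi_1=\sum_q a_{q,1}$. Near $z=0$ it equals $\varphi(z/\epsilon)+O(\epsilon)$. The zero of $f$ cancels its pole at $0$, so $F_\varphi e$ is regular off $p_1,\dots,p_r$.

The coefficient of $(y-y_j)^{-k_j}$ in $\varphi$ is $u_jP(y_j)$, where $u_j\neq0$ does not depend on $P$. Define $\epsilon_j$ and $t_j$ by
$$(\epsilon_j/\epsilon)^{k_j+1}=\epsilon^{k_1}f(p_j)\,u_j/\beta_j,\qquad t_j=\frac{\epsilon_j}{z-p_j}.$$
Since $f(p_j)\to0$, we have $\epsilon_j/\epsilon\to0$. On the circles $|t_1|=1$, $|t_i|=1$ $(1<i\le h)$ and $|t_j|=1$, the field $F_\varphi e$ now converges uniformly to
$$\alpha_1(\varphi_0-\varphi_1t_1)t_1^{n_1}\partial_1,\qquad\alpha_i\varphi_0t_i^{n_i}\partial_i,\qquad\beta_jP(y_j)t_j^{n_j}\partial_j$$
respectively. So its Laurent coefficients converge, and the limit satisfies (5-1) with $\xi=P$.

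(4) *The solutions with $\xi=0$.* Put $\epsilon_i=\epsilon$ for $i\in I$. For $l\ge2$ and every branch $a$, the function $\epsilon_a^l\zeta_l(z-p_a)$ tends to $t_a^l$ on the $a$-th circle and to zero on the others. For $a\neq 1$ the function $\epsilon_a(\zeta_1(z-p_a)-\zeta_1(z-p_1))$ tends to $t_a-t_1$ if $a\in I$, and to $t_a$ if $a\in J$.

Multiply these functions by $e$ if $a\in I$, and by a field $F_\varphi e$ with $P(y_a)\ne0$ if $a\in J$. In this way all polynomial solutions of (5-1) with $\xi=0$ and degree at most $m$ become limits of fields of degree at most $m$.

So the subspaces attached to our triples converge to a space containing $M_m$. The dimensions agree, hence $M_m\in\mathcal K(1,r)$. ∎

It remains to put the local results together.

**Definition.** A *gluing datum of type* $(g,N)$ consists of a smooth projective complex curve $\overline Y$, possibly disconnected, and finitely many disjoint nonempty finite subsets $P\subset\overline Y$, the *clusters*. Each cluster carries an integer $\gamma_P\ge0$, and we put $\delta_P=\gamma_P+|P|-1$. We require:

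1. Contracting each cluster to a point makes $\overline Y$ connected, and $g=1-\chi(\mathcal O_{\overline Y})+\sum_P\delta_P$.
2. At most $N$ clusters are *marked*, and every component of $\overline Y$ meets a marked cluster.
3. At each unmarked cluster a local algebra $M_P$ of genus $\gamma_P$ is given.

Let $Y$ be the complement of the marked clusters. The *algebra of the datum* consists of the regular vector fields on $Y$ whose germ at each unmarked cluster $P$ lies in $M_P$.

**Theorem 1.** *Let $g\ge0$ and $N\ge1$.*

*(A) Up to isomorphism, the nondegenerate limits of type $(g,N)$ are exactly the algebras of the gluing data of type $(g,N)$. The possible spaces $M_P$ with $\delta_P\ge1$ are exactly those satisfying (4-1).*

*(B) For $g\le1$, in particular for tori with any number of markings, all $\gamma_P$ are at most one. The possible spaces $M_P$ with $\delta_P\ge1$ are exactly those of the list (a)–(e).*

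*(C) The algebra of a datum has codimension $3\sum\delta_P$ in the algebra of all vector fields on $Y$, the sum being taken over the unmarked clusters. Every isomorphism between two such algebras is induced by an isomorphism of the curves $Y$.*

*Proof.* (A) By Propositions 1 and 2 a nondegenerate limit equals $\Gamma(X_0\setminus\overline A,\mathcal T_0)$ for a model $X$. Let $\overline Y$ be the normalization of $X_0$. Take as clusters the fibres over the singular points and over the points of $\overline A\cap X_0$, and mark the latter. This is a gluing datum with the given algebra.

Conversely, let a datum be given. At each marked cluster choose any local algebra of genus $\gamma_P$. Glue every cluster to a singularity from which its local algebra arises. The resulting curve is reduced, connected and of arithmetic genus $g$. Transplanting makes it the special fibre of a model with the prescribed local algebras.

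After a finite base change there are $N$ distinct $K$-points whose specializations are exactly the marked points. The base change does not alter $\mathcal T_0$. Now apply Proposition 1. The last claim of (A) is Proposition 4.

(B) Condition 1 implies $\sum\gamma_P\le g$. Apply Propositions 6 and 7.

(C) The codimension is given by Proposition 3. The algebra $\mathfrak g$ of a datum contains all regular vector fields divisible by a suitable non-zero-divisor $h\in\mathcal O(Y)$. By (3-3), the identity and the operators (3-2) on $\mathfrak g$ generate a subalgebra of $\mathcal O(Y)$ containing $h^3\mathcal O(Y)$. Its normalization is $\mathcal O(Y)$. The action of $\mathfrak g$ on this subalgebra is $x(f)=[\operatorname{ad}x,f]$. So both $Y$ and the action on it are determined by the bracket of $\mathfrak g$. ∎

For full vector field algebras the last assertion is a case of the theorems of Grabowski [6] and Siebert [13].

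Consider the special case where $g=1$ and $Y$ is connected. Either $\overline Y$ is a torus and all $\delta_P$ vanish, or $\overline Y=\mathbb P^1$ and exactly one cluster has $\delta_P=1$. The limits are therefore:

- the full algebras of tori with at most $N$ markings;
- the full algebras of $\mathbb P^1$ with at most $N+1$ markings;
- the subalgebras of codimension three defined by (a), or by (b) with $r=1$, in the algebras of $\mathbb P^1$ with at most $N$ markings.

Cases (A) and (C) of [12, Theorem 1] belong to the second group. Its cases (B) and (D) belong to the third, with condition (a).

## 6. Further results

**Moduli of limits.** Take $r\ge5$ projective lines. Let the origins form an unmarked cluster of genus zero. Let each point at infinity be a marked cluster, one of them of genus one and the others of genus zero. This has type $(1,r)$. In (c) take all $n_i=2$ and $r$ distinct points on a smooth conic. By Theorem 1(C) the limit determines the unordered points up to projective equivalence. So tori with $r$ markings have an $(r-3)$-dimensional family of limits whose affine curve is always the union of the $r$ coordinate axes.

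**Almost gradings.** Split $A$ into in-points and out-points. Suppose that their closures in a model support disjoint effective Cartier divisors $D_+$ and $D_-$, which have the same positive degree on each component of $X_0$. This holds for the families of [12], where one can take the zeros and the poles of the function $X-a_s$ used there. We show that the form then has an almost grading which passes to the limit.

Put $\Lambda(a,b)=\Gamma(X,\mathcal T(-aD_++bD_-))$. For degree reasons there is a $q\ge1$ such that, on $X_0$, the corresponding $H^1$ vanishes for $b-a\ge q$ and $H^0$ vanishes for $b-a\le-q$.

Put $E_n=\Lambda(2qn,2qn+q)$. The map $E_n\oplus E_{n+1}\to\Lambda(2qn,2qn+3q)$ is injective modulo $s$. So $E_{n+1}$ has a complement $\Lambda^{(n)}$ in the target which contains $E_n$. The Mayer–Vietoris sequences give, by induction on $n\ge l$,
$$\Lambda(2ql,2qn+3q)=\Lambda^{(l)}\oplus\dots\oplus\Lambda^{(n)}\oplus E_{n+1}.$$
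Hence $\Lambda=\bigoplus_n\Lambda^{(n)}$, with summands free of finite rank. Since $[\Lambda(a,b),\Lambda(a',b')]\subset\Lambda(a+a'-1,b+b'+1)$, we obtain
$$[\Lambda^{(n)},\Lambda^{(l)}]\subset\bigoplus_{j=-1}^{3}\Lambda^{(n+l+j)}.$$

**Degenerate limits.** Theorem 1 fails without nondegeneracy. Let $\mathfrak h$ be any subalgebra of a complex Krichever–Novikov algebra $\mathfrak l$. The form $\mathfrak h+s(\mathfrak l\otimes R)$ has as its limit the contraction $\mathfrak h\ltimes\mathfrak l/\mathfrak h$, where $\mathfrak l/\mathfrak h$ is an abelian ideal. So the class of all limits involves all subalgebras of $\mathfrak l$.

**Higher genus.** Proposition 5 settles some cases in every genus. For example, $t^n\mathbb C[t]\frac d{dt}$ is a limit of Krichever–Novikov algebras if and only if $n\in\{0,6,9,12,\dots\}$. Indeed, for $n>0$ the proof of Theorem 1(C) forces $Y=\mathbb A^1$ and $n=3\gamma$. Then $\mathcal C_\gamma(n)$ is nonempty exactly when $H^0(T((3\gamma-3)p))=0$ for some pointed curve of genus $\gamma$. This fails for $\gamma=1$. For $\gamma\ge2$ it holds at every point which is not a Weierstraß point for quadratic differentials.

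For general $\gamma$ we have the criterion (4-1), but no list like (a)–(e). Such a list would have to decide which Gorenstein curve singularities are smoothable. To see this, let $O$ be Gorenstein, so that $\omega^{-1}$ has codimension $3\delta$ in $H$. If $\omega^{-1}$ is the local algebra of a point with ring $O'$, then $O'\subset\operatorname{End}(\omega^{-1})=O$. Proposition 3 then gives $O'=O$. Hence $\omega^{-1}$ is a local algebra if and only if $O$ is smoothable. By Stevens [16], nonsmoothable Gorenstein curve singularities exist.
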